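\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cR}{{\cal R}}

\title{\bf A short proof of the characterization of\\ globally linked pairs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph $G$ are globally linked in $\R^2$ if the edge lengths of
every generic realization of $G$ in the plane determine their distance. Jord\'an and
Tanigawa recently characterized these pairs, confirming a conjecture of Jackson,
Jord\'an and Szabadka.

We give a shorter proof of their theorem. By averaging two equivalent frameworks, we
show that a globally linked pair $\{u,v\}$ stays globally linked when we discard all
edges outside the component of the rigidity matroid of $G+uv$ that contains $uv$. The
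characterization then follows quickly from that of globally rigid graphs.
\end{abstract}

\section{Introduction}

We begin with the terminology. Graphs are finite and simple. A \emph{framework}, or a
\emph{realization} of a graph $G=(V,E)$, is a pair $(G,p)$ with $p:V\to\R^2$. It is
\emph{generic} if the $2|V|$ coordinates of $p$ are algebraically independent over $\Q$.
We call $(G,p)$ and $(G,q)$ \emph{equivalent} if $\|p(i)-p(j)\|=\|q(i)-q(j)\|$ for all
$ij\in E$. A pair $\{u,v\}$ of distinct vertices is \emph{globally linked in $G$ in
$\R^2$}, or \emph{globally 2-linked}, if $\|p(u)-p(v)\|=\|q(u)-q(v)\|$ whenever $(G,p)$
is generic and $(G,q)$ is equivalent to it. The graph is \emph{globally 2-rigid} if all
its vertex pairs are globally 2-linked.

Globally 2-rigid graphs were described by Jackson and Jord\'an in 2005, building on the
necessary conditions of Hendrickson \cite{hend}. A graph without isolated vertices is
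\emph{$\cR_2$-connected} if its rigidity matroid (see Section \ref{sec:pre}) is connected.

\begin{theorem}\cite{JJ}\label{thm:JJ}
A graph with at least four vertices is globally 2-rigid if and only if it is both
3-connected and $\cR_2$-connected.
\end{theorem}

A year later Jackson, Jord\'an and Szabadka \cite{JJS} found a sufficient condition for
a single pair to be globally 2-linked, and conjectured that it is necessary. They settled
the case of $\cR_2$-connected graphs in \cite{JJS} and that of minimally rigid graphs in
\cite{JJS2}.

Two related notions have also been studied. \emph{Global linkedness in ${\mathbb C}^2$},
considered by Jackson and Owen \cite{JO}, is defined as above, with points in
${\mathbb C}^2$ and with $z_1^2+z_2^2$ in place of $\|z\|^2$. Garamv\"olgyi \cite{G} calls
$\{u,v\}$ \emph{2-stress-linked in $G$} if adding $uv$ does not increase the rank of the
rigidity matroid and, for every generic $(G,p)$, each $(G,q)$ that admits all equilibrium
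stresses of $(G,p)$ has the property that $(G+uv,q)$ admits all equilibrium stresses of
$(G+uv,p)$.

Jord\'an and Tanigawa proved the conjecture in the following form. Here $\kappa_H(u,v)$
is the largest number of internally disjoint $u$-$v$ paths in $H$.

\begin{theorem}\cite{JT}\label{thm:MAIN}
For distinct vertices $u,v$ of a graph $G=(V,E)$, the following statements are equivalent:\\
(a) $\{u,v\}$ is globally linked in $G$ in $\R^2$,\\
(b) $\{u,v\}$ is globally linked in $G$ in ${\mathbb C}^2$,\\
(c) $\{u,v\}$ is 2-stress-linked in $G$,\\
(d) $uv\in E$, or some $\cR_2$-connected subgraph $H$ of $G$ contains $u$ and $v$ and
satisfies $\kappa_H(u,v)\geq 3$.
\end{theorem}

The implication (b)$\to$(a) is immediate. We quote the same three earlier results as
\cite{JT} does: (d)$\to$(a) from \cite{JJS}, (d)$\to$(b) from \cite{JO}, and
(c)$\leftrightarrow$(d) from \cite[Theorem 4.15]{G}. What remained open until \cite{JT}
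was (a)$\to$(d), and this is the implication for which we give a new proof.

The proof in \cite{JT} removes one vertex at a time. It decomposes the components of the
rigidity matroid into 3-blocks, derives a rank formula for this decomposition, and finds
a removable vertex by counting. Four cases then arise. One needs a new theorem on
flexings, and another needs the 1-extension theorem \cite[Theorem 3.10]{JJS2}.

Our proof uses none of these tools. Let $\{u,v\}$ be a non-adjacent globally 2-linked
pair, and let $J$ be the component of the rigidity matroid of $G+uv$ that contains $uv$.
We show in one step that $\{u,v\}$ is globally 2-linked in $H=J-uv$
(Theorem \ref{thm:local}). A short induction then shows that $H$ is the subgraph required
by (d). The induction uses Theorem \ref{thm:JJ} and the standard lemma on 2-sums. The
proof of (a)$\to$(d) in \cite{JT} does not invoke Theorem \ref{thm:JJ}, but the hard
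direction of that theorem is a special case of (d)$\to$(a), so both proofs of Theorem
\ref{thm:MAIN} rest on it.

The obstacle in the first step is that a second realization of $H$ need not extend to
$G$. This happens already when $H=K_4-uv$ and $G$ has one more vertex, adjacent to $u$
and $v$, since the triangle inequality may fail there. We therefore move the two
realizations of $H$ towards their average. They remain equivalent, they still disagree on
$\{u,v\}$, and once they are close enough the implicit function theorem extends them to
$G$. The average is not generic, but in the plane it suffices that its points are distinct.

Several ingredients come from earlier work. Averaging is a classical technique, see e.g.\
\cite{CW}. The fact that distinct points suffice (Lemma \ref{lem:pin}) is essentially the
characterization of pinned frameworks due to Servatius, Shai and Whiteley \cite{SSW}, see
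also Katoh and Tanigawa \cite[Theorem 7.5]{KT}. We include a direct proof, which uses the
old device of differentiating a generic stress (compare \cite{LY,Con}). The induction over
2-separators is close in spirit to arguments in \cite{JJS,G,JV}. The new ingredient is
Theorem \ref{thm:local} and its proof.

Section \ref{sec:pre} collects standard facts. Section \ref{sec:mco} treats the case in
which $G+uv$ is $\cR_2$-connected, and Section \ref{sec:ave} contains the averaging
argument. The two are combined in Section \ref{sec:mai}, and Section \ref{sec:con} has a
remark on higher dimensions.

\section{Preliminaries}\label{sec:pre}

Let $F$ be a set of edges on the vertex set $V$ and let $p:V\to\R^2$. We write
$f_F(p)=(\|p(i)-p(j)\|^2)_{ij\in F}$. The \emph{rigidity matrix} $R(F,p)$ is the
$|F|\times 2|V|$ matrix that acts on maps $m:V\to\R^2$ by
$$R(F,p)\,m=\big(\langle p(i)-p(j),\,m(i)-m(j)\rangle\big)_{ij\in F}.$$
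Thus $R(F,p)$ is linear in $p$, we have $R(F,p)m=R(F,m)p$, and the Jacobian of $f_F$ at
$p$ is $2R(F,p)$. An \emph{equilibrium stress} is a linear dependence of the rows.

The rank of $R(F,p)$ attains its maximum at every generic $p$. This maximum, $r_2(F)$, is
the rank function of the \emph{rigidity matroid}. For a graph $G=(V,E)$ we put
$r_2(G)=r_2(E)$. If $|V|\geq 2$, then $r_2(G)\leq 2|V|-3$, and $G$ is \emph{2-rigid} when
equality holds. The \emph{$\cR_2$-components} of $G$ are the subgraphs formed by the
connected components of the rigidity matroid on $E$. As in any matroid, their ranks add up
to $r_2(G)$.

\begin{lemma}\cite[Lemma 3.1]{JJ}, \cite{Jmem}\label{lem:basic}
Let $J$ be an $\cR_2$-connected graph with at least two edges. Then $J$ has at least four
vertices, $J$ is 2-connected, and $J-e$ is 2-rigid for every edge $e$.
\end{lemma}

The two necessary conditions below are well known, see e.g.\ \cite{JJS,JV}.

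\begin{lemma}\label{lem:nec}
If $\{u,v\}$ is a non-adjacent globally 2-linked pair in $G=(V,E)$, then\\
(a) $r_2(G+uv)=r_2(G)$, and\\
(b) $\kappa_G(u,v)\geq 3$.
\end{lemma}

\begin{proof}
Let $(G,p)$ be generic.

(a) By the constant rank theorem, the realizations near $p$ that are equivalent to $(G,p)$
form a manifold with tangent space $\ker R(E,p)$ at $p$. The distance between $u$ and $v$
is constant on this manifold. So the row of $uv$ is orthogonal to $\ker R(E,p)$, and hence
lies in the row space of $R(E,p)$.

(b) Otherwise, by Menger's theorem, a set $S$ of at most two vertices separates $u$ from
$v$. Take a line that contains $p(S)$ and avoids $p(u)$ and $p(v)$. Reflecting the
component of $G-S$ that contains $v$ in this line preserves the edge lengths and changes
the distance between $u$ and $v$, a contradiction.
\end{proof}

\section{A property of $\cR_2$-connected graphs}\label{sec:mco}

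We need the following lemma on 2-sums. It is stated in this form in
\cite[Lemma 2.3]{GJJ}.

\begin{lemma}\cite[Lemmas 3.3 and 3.4]{JJ}\label{lem:sum}
Let $J_1,J_2$ be graphs on at least three vertices each, with
$V(J_1)\cap V(J_2)=\{x,y\}$ and $xy\in E(J_1)\cap E(J_2)$. Let $J$ be either
$J_1\cup J_2$ or $(J_1\cup J_2)-xy$. Then $J$ is $\cR_2$-connected if and only if $J_1$
and $J_2$ are both $\cR_2$-connected.
\end{lemma}

\begin{lemma}\label{lem:conn}
Let $\{u,v\}$ be a non-adjacent globally 2-linked pair in $G=(V,E)$. If $G+uv$ is
$\cR_2$-connected, then so is $G$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Put $J=G+uv$. By Lemmas \ref{lem:nec}(b) and \ref{lem:basic},
$J$ is 2-connected and $|V|\geq 4$.

If $J$ is 3-connected, then it is globally 2-rigid by Theorem \ref{thm:JJ}. As $\{u,v\}$
is globally 2-linked in $G$, the graph $G$ is globally 2-rigid as well. Hence it is
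$\cR_2$-connected by Theorem \ref{thm:JJ}.

Otherwise $J$ has a separating pair $\{x,y\}$, so it arises from two smaller graphs
$J_1,J_2$ as in Lemma \ref{lem:sum}, and both are $\cR_2$-connected. If $uv=xy$, then
$G=(J_1\cup J_2)-xy$, and we are done by the same lemma. So we may assume that
$uv\in E(J_1)-\{xy\}$. Put $G_1=J_1-uv$. Then $G$ is $G_1\cup J_2$ or
$(G_1\cup J_2)-xy$.

We claim that $\{u,v\}$ is globally 2-linked in $G_1$. Let $(G_1,p)$ be generic and let
$(G_1,q)$ be equivalent to it. Since $xy\in E(G_1)$, some isometry $\varphi$ of the plane
maps $p(x),p(y)$ to $q(x),q(y)$, respectively. Extend $p$ generically to $V$, and extend
$q$ by putting $q=\varphi\circ p$ on $V(J_2)$. Then $(G,p)$ and $(G,q)$ are equivalent, so
$\|p(u)-p(v)\|=\|q(u)-q(v)\|$, as claimed.

Now $G_1$ is $\cR_2$-connected by induction, and $G$ is $\cR_2$-connected by Lemma
\ref{lem:sum}.
\end{proof}

\section{Equivalent realizations and averaging}\label{sec:ave}

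For $U\subseteq V$ let $R_U(F,p)$ be the matrix obtained from $R(F,p)$ by deleting the
columns of the vertices in $U$. We think of these vertices as pinned. The next lemma
allows them to be in any distinct positions.

\begin{lemma}\label{lem:pin}
Let $H$ be a 2-rigid subgraph of $G=(V,E)$ with vertex set $U$, $|U|\geq 2$, and let
$B\subseteq E-E(H)$ satisfy $r_2(E(H)\cup B)=r_2(H)+|B|$. Suppose that $a:V\to\R^2$ is
injective on $U$, and that its coordinates on $V-U$ are algebraically independent over the
field $\mathbb F$ generated by its coordinates on $U$. Then the rows of $R_U(B,a)$ are
linearly independent.
\end{lemma}

\begin{proof}
Suppose not. Let $C\subseteq B$ index a minimal dependent set of rows, and put
$I=V(C)-U$. By minimality, $C$ forms a connected graph, and the vector $\omega\in\R^C$ with
\begin{equation}\label{eq:stress}
\sum_{j:\,ij\in C}\omega_{ij}\,(a(i)-a(j))=0\qquad\hbox{for all } i\in I
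\end{equation}
is unique up to scaling and has no zero entry.

We first note that $|V(C)\cap U|\geq 2$. Indeed, the sums in (\ref{eq:stress}), taken for
all $i\in V(C)$, add up to zero. So if $|V(C)\cap U|\leq 1$, then they all vanish, and the
rows of $R(C,a)$ are dependent. But in this case the restriction of $a$ to $V(C)$ is a
translate of a generic configuration, which contradicts $r_2(B)=|B|$.

Next, we have
$$2|U|-3+|C|=r_2(E(H)\cup C)\leq 2(|U|+|I|)-3.$$
Thus $R_U(C,a)$ has rank $|C|-1<2|I|$. Hence there is a non-zero map $m:V\to\R^2$ that
vanishes outside $I$ and satisfies $R(C,a)m=0$. We shall obtain a contradiction by showing
that $m=0$.

We can choose the entries of $\omega$ to be polynomials over $\mathbb F$ in the
coordinates of $a$ on $V-U$. By algebraic independence, (\ref{eq:stress}) is then a
polynomial identity in these coordinates. So for every $h:V\to\R^2$ that vanishes on $U$
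there is a polynomial curve $\omega(s)$ with $\omega(0)=\omega$ and
$\omega(s)^TR_U(C,a+sh)=0$. As $m$ vanishes on $U$, this gives
$\omega(s)^TR(C,a+sh)m=0$ for all $s$. Differentiating at $s=0$ and using $R(C,a)m=0$, we
get
$$0=\omega^TR(C,h)m=\omega^TR(C,m)h.$$
Since $h$ is arbitrary on $I$, it follows that
\begin{equation}\label{eq:stress2}
\sum_{j:\,ij\in C}\omega_{ij}\,(m(i)-m(j))=0\qquad\hbox{for all } i\in I.
\end{equation}

Let $\rho$ be the rotation by $\pi/2$. For $ij\in C$ the vector $m(i)-m(j)$ is orthogonal
to the non-zero vector $a(i)-a(j)$, so it equals $\mu_{ij}\,\rho(a(i)-a(j))$ for some
$\mu_{ij}\in\R$. By (\ref{eq:stress2}), the vector $(\omega_{ij}\mu_{ij})_{ij\in C}$ also
solves (\ref{eq:stress}). It is therefore a multiple of $\omega$, that is, all the
$\mu_{ij}$ have a common value $\mu$. As $C$ is connected, $m-\mu\rho a$ is constant on
$V(C)$. At two vertices of $V(C)\cap U$ the map $m$ vanishes, while $a$ takes different
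values. Hence $\mu=0$, and then $m=0$.
\end{proof}

We now come to the key step. It rests on the identity
\begin{equation}\label{eq:ave}
f_F(p)-f_F(q)=R(F,p+q)(p-q),
\end{equation}
which holds for all $p,q$ because $\|x\|^2-\|y\|^2=\langle x+y,x-y\rangle$.

\begin{theorem}\label{thm:local}
Let $H$ be a 2-rigid subgraph of $G=(V,E)$ such that
$$r_2(G)=r_2(H)+r_2(E-E(H)),$$
and let $u,v\in V(H)$. If $\{u,v\}$ is globally 2-linked in $G$, then it is globally
2-linked in $H$.
\end{theorem}

\begin{proof}
Put $U=V(H)$ and $F=E-E(H)$, and let $B$ be a base of $F$ in the rigidity matroid. Then
$r_2(E(H)\cup B)=r_2(G)=r_2(H)+|B|$.

Suppose that $\{u,v\}$ is not globally 2-linked in $H$. Take a generic $(H,p)$ and an
equivalent $(H,q)$ with $\|p(u)-p(v)\|\neq\|q(u)-q(v)\|$. For distinct $i,j\in U$, at most
one rotation about the origin maps $q(i)-q(j)$ to the non-zero vector $p(j)-p(i)$. So
after rotating $q$ we may assume that $p+q$ is injective. Extend $p$ and $q$ to $V$ so
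that they agree on $V-U$, with new coordinates that are algebraically independent over the
field generated by all the old ones. Then $(G,p)$ is generic. Put
$$a=\frac{p+q}{2},\qquad b=\frac{p-q}{2}.$$
By Lemma \ref{lem:pin}, the rows of $R_U(B,a)$ are linearly independent.

Consider the equation $f_B(a-tb+c)=f_B(a+tb)$, where $t\in\R$ and $c:V\to\R^2$ vanishes on
$U$. It holds at $t=0$, $c=0$, where its Jacobian with respect to $c$ is the surjective
matrix $2R_U(B,a)$. By the implicit function theorem it has a continuous solution $c(t)$
for small $|t|$, with $c(0)=0$. Let
$$p_t=a+tb,\qquad q_t=a-tb+c(t).$$
We check that for a suitable $t$ these two realizations show that $\{u,v\}$ is not
globally 2-linked in $G$.

First let $i,j\in U$. On $U$ we have $p_t+q_t=p+q$ and $p_t-q_t=t(p-q)$. So
(\ref{eq:ave}) gives
$$\|p_t(i)-p_t(j)\|^2-\|q_t(i)-q_t(j)\|^2=t\,\big(\|p(i)-p(j)\|^2-\|q(i)-q(j)\|^2\big).$$
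Hence the edges of $H$ have the same lengths in $p_t$ and $q_t$, while for $t\neq 0$ the
distances between $u$ and $v$ differ.

Next consider the edges of $F$. The rows of $R(B,a)$ are independent and
$p_t+q_t\to 2a$ as $t\to 0$, so the rows of $R(B,p_t+q_t)$ are independent for small
$|t|$. They then span the rows of $R(F,p_t+q_t)$, a matrix of rank at most $r_2(F)=|B|$.
Since $f_B(p_t)=f_B(q_t)$, identity (\ref{eq:ave}) shows that $p_t-q_t$ is orthogonal to
the rows of $B$. It is therefore orthogonal to all the rows of $F$, and
$f_F(p_t)=f_F(q_t)$ by (\ref{eq:ave}) again. Thus $(G,p_t)$ and $(G,q_t)$ are equivalent
for small $|t|$.

Finally, let $g$ be a non-zero polynomial over $\Q$ in $2|V|$ variables. Then $g(p_t)$ is
a polynomial in $t$, and it is non-zero because $p_1=p$ is generic. There are only
countably many such $g$, so $p_t$ is generic for all but countably many $t$. Choosing a
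small $t\neq 0$ for which $p_t$ is generic completes the proof.
\end{proof}

\section{Globally linked pairs in $\R^2$}\label{sec:mai}

We can now prove (a)$\to$(d), in a form that names the subgraph $H$.

\begin{theorem}\label{thm:main}
Let $\{u,v\}$ be a non-adjacent globally 2-linked pair in $G=(V,E)$, and let $J$ be the
$\cR_2$-component of $G+uv$ that contains $uv$. Then $H=J-uv$ is $\cR_2$-connected and
$\kappa_H(u,v)\geq 3$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:nec}(a), the edge $uv$ lies in a circuit of the rigidity matroid of
$G+uv$. So $J$ has at least two edges, and $H$ is 2-rigid by Lemma \ref{lem:basic}. In
particular $r_2(H)=r_2(J)$, and hence
$$r_2(G)=r_2(G+uv)=r_2(J)+r_2(E-E(J))=r_2(H)+r_2(E-E(H)).$$
By Theorem \ref{thm:local}, $\{u,v\}$ is globally 2-linked in $H$. Now $H$ is
$\cR_2$-connected by Lemma \ref{lem:conn}, and $\kappa_H(u,v)\geq 3$ by Lemma
\ref{lem:nec}(b).
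\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MAIN}]
Theorem \ref{thm:main} gives (a)$\to$(d). We have (d)$\to$(b) by \cite{JO}, and
(b)$\to$(a) since a generic real framework is also a generic complex one. Lastly, (c) and
(d) are equivalent by \cite[Theorem 4.15]{G}.
\end{proof}

\section{Concluding remarks}\label{sec:con}

The proof of Theorem \ref{thm:local} depends on the dimension only through Lemma
\ref{lem:pin}. That lemma has no literal analogue in $\R^3$: if a vertex is joined to
three collinear pinned vertices, then the three corresponding rows are dependent. We do
not know whether Theorem \ref{thm:local} itself holds in $\R^d$ for $d\geq 3$. By the
proof above, it would suffice to choose $p$ and $q$ so that the conclusion of Lemma
\ref{lem:pin} holds at their average.

\begin{thebibliography}{99}

\bibitem{Con} R. Connelly, Generic global rigidity,
\emph{Discrete Comput. Geom.} 33 (2005), 549--563.

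\bibitem{CW} R. Connelly and W. Whiteley, Global rigidity: the effect of coning,
\emph{Discrete Comput. Geom.} 43 (2010), 717--735.

\bibitem{G} D. Garamv\"olgyi, Stress-linked pairs of vertices and the generic stress
matroid, arXiv:2308.16851.

\bibitem{GJJ} D. Garamv\"olgyi, B. Jackson and T. Jord\'an, Sparsity, stress-independence
and globally linked pairs in graph rigidity theory, arXiv:2509.03150.

\bibitem{hend} B. Hendrickson, Conditions for unique graph realizations,
\emph{SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique
realizations of graphs, \emph{J. Combin. Theory Ser. B} 94 (2005), 1--29.

\bibitem{JJS} B. Jackson, T. Jord\'an and Z. Szabadka, Globally linked pairs of vertices
in equivalent realizations of graphs, \emph{Discrete Comput. Geom.} 35 (2006), 493--512.

\bibitem{JJS2} B. Jackson, T. Jord\'an and Z. Szabadka, Globally linked pairs of vertices
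in rigid frameworks, in: \emph{Rigidity and Symmetry}, Fields Inst. Commun. 70, Springer,
2014, 177--203.

\bibitem{JO} B. Jackson and J. C. Owen, Equivalent realisations of a rigid graph,
\emph{Discrete Appl. Math.} 256 (2019), 42--58.

\bibitem{Jmem} T. Jord\'an, Combinatorial rigidity: graphs and matroids in the theory of
rigid frameworks, in: \emph{Discrete Geometric Analysis}, MSJ Memoirs 34 (2016), 33--112.

\bibitem{JT} T. Jord\'an and S. Tanigawa, Characterizing globally linked pairs in graphs,
arXiv:2603.25428.

\bibitem{JV} T. Jord\'an and S. Vill\'anyi, Globally linked pairs of vertices in generic
frameworks, arXiv:2307.04451.

\bibitem{KT} N. Katoh and S. Tanigawa, Rooted-tree decompositions with matroid constraints
and the infinitesimal rigidity of frameworks with boundaries, arXiv:1109.0787.

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

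\bibitem{SSW} B. Servatius, O. Shai and W. Whiteley, Combinatorial characterization of the
Assur graphs from engineering, \emph{European J. Combin.} 31 (2010), 1091--1104.

\end{thebibliography}

\end{document}
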